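# Reversible reachability in vector addition systems by a midpoint argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux proved that deciding whether two configurations of a vector addition system are reachable from each other is EXPSPACE-complete. We give a short proof without pumping. It shows, by a single induction on the number of counters required to be nonnegative, that mutually reachable configurations are joined by a run that stays close to the straight segment between them. Leroux's explicit bounds on run lengths and on reversibility domains follow.

## 1. Introduction

A *vector addition system* (VAS) is a finite set $A\subseteq\mathbb Z^d$ of *actions*. We write $\|\cdot\|$ for the maximum norm. We ignore the trivial case $A\subseteq\{0\}$ and put $a=\max_{b\in A}\|b\|\ge1$.

Let $K\subseteq\{1,\dots,d\}$. A *$K$-run* of length $n\ge 0$ is a sequence $c_0,\dots,c_n$ in $\mathbb Z^d$ whose differences $c_l-c_{l-1}$ are actions and whose coordinates in $K$ are all nonnegative. The other coordinates may be negative. We write $x\sim_K y$ if there are $K$-runs from $x$ to $y$ and from $y$ to $x$. This relation is symmetric and transitive, and it implies $x\sim_I y$ for every $I\subseteq K$.

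When $K=\{1,\dots,d\}$ we omit it. The *reversible reachability problem* asks, given $A$ and $x,y\in\mathbb N^d$ in binary, whether $x\sim y$.

### Known results

Leroux [6, Sections 10 and 11] proved the following.

* **(A)** The reversible reachability problem is EXPSPACE-complete.
* **(B)** If $x\sim_K y$, then some $K$-run from $x$ to $y$ has length at most $17d^2X^{15d^{d+2}}$, where $X=(1+2a)(1+\|x|_K\|+\|y-x\|)$.
* **(C)** For $b\in A$, the minimal elements of the *reversibility domain* $\{c\in\mathbb N^d: c\sim c+b\}$ have norm at most $(102d^2a^2)^{(15d^{d+2})^{d+2}}$.

Statement (B) is Theorem 10.1 of [6] in our notation. There the coordinates outside $K$ are replaced by a symbol $\star$. A word is "reversible on" this projection of $x$ exactly when it labels a $K$-run from $x$ to some $y\sim_K x$.

The proof in [6] uses *extractors* to split the counters into small and large ones. An induction in the style of Rackoff [11] yields cycles that pump all the large counters, forwards from $x$ and backwards from $y$. Pottier's bound [10] and Euler's lemma give short paths in the graph of small counters. A construction in the style of Kosaraju [4] then combines these paths with the pumping cycles.

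Leroux later proved a length bound linear in $\|y-x\|$ [7] and constructed small Presburger formulas for $\sim$ [8]. These proofs use the Steinitz lemma, but they still extract one set of large counters and pump it at both ends. I know of no earlier proof of (A) that avoids this scheme.

### What is new

Call a $K$-run from $x$ to $y$ *$R$-straight* if all its points are within distance $R$ of the real segment $[x,y]$.

> **Theorem 1.** Let $D=(7da)^{(d+3)!/3}$. If $x\sim_K y$, then there is a $D$-straight $K$-run from $x$ to $y$ of length at most $D^d\,\|y-x\|$.

The theorem implies (A), (B) and (C), with their constants (Section 5). Its length bound is linear in $\|y-x\|$, as in [7].

The contribution is the proof, and its point is that straightness works as an induction hypothesis. Suppose that $u\sim v$, that counter $i$ is large at $u$, and that counter $j$ is large at $v$. Drop the constraint on $i$ and take, by induction, a straight run from $u$ to $v$. Halfway along it, both $i$ and $j$ are large. So we can travel the first half ignoring $i$ and the second half ignoring $j$, and straightness keeps the ignored counter nonnegative.

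The large counters at the two ends thus need not be related in any way. This removes the extractors, the pumping lemma, and the construction that undoes the pumping. What remains is the case in which no counter becomes large, which concerns a small finite graph.

**Credit.** Induction on the set of constrained counters is Rackoff's idea [11]. The graph in Section 3 is Leroux's witness graph [6]. Lemma 2, which we prove in full, follows his use of the Steinitz lemma in [7, 8]; its deletion step is as in Eisenbrand and Weismantel [1]. The graded thresholds in Claim 2 adapt the "thin configurations" of Künnemann et al. [5].

## 2. Preliminaries

We use three elementary facts about segments.

**(F1)** *If a $K$-run is $R'$-straight and its endpoints are within $R$ of a segment $S$, then the whole run is within $R+R'$ of $S$.*

Indeed, the set of points within $R$ of $S$ is convex.

**(F2)** *Let $n,R\ge1$ be integers and let $x,y\in\mathbb R^r$ with $\|y-x\|\le nR$. At most $n(3R+1)^r$ integer points are within $R$ of $[x,y]$.*

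Cut the segment into $n$ equal pieces. The points within $R$ of one piece lie in a cube of side $3R$.

**(F3)** *An $R$-straight $K$-run from $u$ to $v$ has a point within $R+a$ of $(u+v)/2$.*

Let $w$ be the last point of the run that is within $R$ of the first half of $[u,v]$. Either $w=v$, or the successor of $w$ is within $R$ of the second half. So $w$ is within $R+a$ of a point of each half, and the midpoint lies between these two points.

The proof of Theorem 1 uses one outside result.

**Steinitz lemma** ([13], with the constant of [2]). *Vectors $z_1,\dots,z_n\in\mathbb R^d$ of norm at most $m$ and with sum $0$ can be ordered so that every partial sum has norm at most $dm$.*

If the sum is $z$ instead of $0$, we apply the lemma to the vectors $z_l-z/n$ and obtain:

**(S)** *Vectors in $\mathbb R^d$ of norm at most $m$ and with sum $z$ can be ordered so that every partial sum is within $2dm$ of $[0,z]$.*

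## 3. The graph of a closed run

Let $x\sim_K y$, and fix a $K$-run $\rho$ from $x$ through $y$ back to $x$. Its *graph* $G$ has a vertex $c|_K\in\mathbb N^K$ for each point $c$ of $\rho$. For each step $c,c'$ of $\rho$, it has an edge from $c|_K$ to $c'|_K$ labelled by the whole action $c'-c\in\mathbb Z^d$. The graph is strongly connected.

The *effect* $\Delta\pi\in\mathbb Z^d$ of a walk $\pi$ in $G$ is the sum of its labels. Walks have two properties.

**Lifting.** Let $\pi$ be a walk from $p$ to $q$, and let $c\in\mathbb Z^d$ satisfy $c|_K=p$. Adding the labels of $\pi$ to $c$ one at a time gives a $K$-run from $c$ to $c+\Delta\pi$, and $(c+\Delta\pi)|_K=q$. In particular, the effect of a closed walk vanishes on $K$.

**Undoing.** For every walk $\pi$ from $p$ to $q$ there is a walk from $q$ to $p$ with effect $-\Delta\pi$. For a single edge, go around the rest of $\rho$. For a longer walk, undo its edges in reverse order.

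Together these show that *the two endpoints of a lifted walk are related by $\sim_K$.*

**Lemma 2.** *Suppose that $G$ has at most $N$ vertices. Put $M=7daN$ and $r=d-|K|$. Then there is an $NM^{r+1}$-straight $K$-run from $x$ to $y$.*

*Proof.* Put $R=2daN$. A simple cycle of $G$ has length at most $N$, so its effect has norm at most $aN$. Hence (S) applies to the effects of any family of simple cycles, with error $R$.

*Step 1: a short tour of effect zero.* By strong connectivity, some closed walk $\sigma$ at $x|_K$ of length at most $N^2$ visits every vertex. Take a closed walk that undoes $\sigma$, decompose it into simple cycles, and order these by (S). The partial sums of their effects vanish on $K$ and are within $R$ of $[0,-\Delta\sigma]$. Since $\|\Delta\sigma\|\le NR$, (F2) shows that they take at most $N(3R+1)^r\le NM^r$ values.

Whenever two partial sums coincide, delete the cycles between them. In the end fewer than $NM^r$ cycles remain, and their total effect is still $-\Delta\sigma$. Splice them into $\sigma$, which is possible because $\sigma$ visits every vertex. We obtain a closed walk $\tau$ at $x|_K$ that visits every vertex and satisfies
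$$\Delta\tau=0,\qquad |\tau|+N\le N^2+N\cdot NM^r\le 2N^2M^r .$$

*Step 2: following the segment.* The part of $\rho$ from $x$ to $y$ gives a walk in $G$ of effect $y-x$. Decompose it into a walk $\pi$ from $x|_K$ to $y|_K$ of length less than $N$ and simple cycles $\gamma_1,\dots,\gamma_n$, ordered by (S). Let $\tau_l$ be $\tau$ with $\gamma_l$ spliced in, so that $\Delta\tau_l=\Delta\gamma_l$. The walk $\tau_1\cdots\tau_n\pi$ lifts to a $K$-run from $x$ to $y$.

Each of the $n+1$ blocks of this run starts at a point $x+\Delta\gamma_1+\dots+\Delta\gamma_l$ with $0\le l\le n$. That point is within $R$ of $[x,y-\Delta\pi]$, hence within $R+aN$ of $[x,y]$. Each block has length at most $2N^2M^r$. So every point of the run is within
$$R+aN+2aN^2M^r\le 5daN^2M^r\le NM^{r+1}$$
of $[x,y]$. ∎

## 4. The induction

Put $N_0=1$ and, for $0\le k\le d$,
$$M_k=7daN_k,\qquad D_k=N_kM_k^{\,d-k+1},\qquad N_{k+1}=6dD_kN_k .$$
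Thus $D_k$ is the bound of Lemma 2 for $|K|=k$ and $N=N_k$. From $D_k\ge 2aN_k$ and $N_{k+1}\ge 2D_k$ we get
$$a\le D_0\le D_1\le\dots\le D_d,\qquad aN_k+2D_{k-1}\le D_k\quad(1\le k\le d). \tag{1}$$

**Proposition 3.** *If $x\sim_K y$, then there is a $D_{|K|}$-straight $K$-run from $x$ to $y$.*

*Proof.* Let $k=|K|$, and assume the proposition for all proper subsets of $K$. For $K=\emptyset$ this assumes nothing.

**Claim 1 (large counters can be ignored).** *Let $I\subsetneq K$ and $u\sim_I v$. Suppose that $u(i),v(i)\ge D_{|I|}$ for all $i\in K\setminus I$. Then there are $D_{|I|}$-straight $K$-runs from $u$ to $v$ and back. In particular, $u\sim_K v$.*

The induction hypothesis gives $D_{|I|}$-straight $I$-runs in both directions. Each coordinate in $K\setminus I$ is at least $D_{|I|}$ on the whole segment $[u,v]$, so it is nonnegative on these runs. They are therefore $K$-runs, which proves Claim 1.

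Call a vector $p\in\mathbb N^K$ *high* if there is a set $I\subsetneq K$ such that
$$p(i)\ge 6D_{|I|}\quad\text{for all } i\in K\setminus I .$$
Otherwise call it *low*.

**Claim 2 (few vectors are low).** *There are at most $N_k$ low vectors.*

Let $p$ be low. Taking $I=\emptyset$ gives an index $i_1\in K$ with $p(i_1)<6D_0$. Taking $I=\{i_1\}$ gives another index $i_2\in K$ with $p(i_2)<6D_1$. Continue until $K$ is exhausted. The resulting list of indices and values determines $p$, and there are at most $\prod_{l<k}(d\cdot 6D_l)=N_k$ such lists. This proves Claim 2.

**Claim 3 (the midpoint argument).** *If $u\sim_K v$ and both $u|_K$ and $v|_K$ are high, then there are $2D_{k-1}$-straight $K$-runs from $u$ to $v$ and back.*

Let $I$ and $J$ witness that $u|_K$ and $v|_K$, respectively, are high. The claim is symmetric in $u$ and $v$, so we may assume $|I|\le|J|$.

By induction there is a $D_{|I|}$-straight $I$-run from $u$ to $v$. By (F3) and (1), it has a point $w$ within $2D_{|I|}$ of $(u+v)/2$. We have $u\sim_I w$, because from $w$ we can continue to $v$ and then return to $u$. Since $u$ and $v$ are nonnegative on $K$,
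$$
\begin{aligned}
w(i)&\ge u(i)/2-2D_{|I|}\ge D_{|I|} &&\text{for } i\in K\setminus I,\\
w(j)&\ge v(j)/2-2D_{|I|}\ge D_{|J|} &&\text{for } j\in K\setminus J.
\end{aligned}
$$

By the first line, Claim 1 applies to $I$, $u$ and $w$. It gives $D_{k-1}$-straight $K$-runs from $u$ to $w$ and back. Hence $w\sim_K u\sim_K v$, and so $w\sim_J v$. By the second line, Claim 1 now applies to $J$, $w$ and $v$. It gives $D_{k-1}$-straight $K$-runs from $w$ to $v$ and back.

Concatenate these runs at $w$. As $w$ is within $D_{k-1}$ of $[u,v]$, Claim 3 follows from (F1).

**End of the proof.** Let $G$ be the graph of a closed $K$-run through $x$ and $y$. If all its vertices are low, then Claim 2 and Lemma 2 give a $D_k$-straight $K$-run from $x$ to $y$. This case includes $K=\emptyset$.

Otherwise, take a shortest walk from $x|_K$ to a high vertex, and a shortest walk from a high vertex to $y|_K$. In each of them, the vertices other than the high endpoint are low and distinct. By Claim 2, both walks have length at most $N_k$.

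Lift them to a $K$-run from $x$ to some $u$ and a $K$-run from some $v$ to $y$. Both runs stay within $aN_k$ of $[x,y]$, and by Section 3,
$$u\sim_K x\sim_K y\sim_K v .$$
Join $u$ to $v$ by Claim 3. By (F1) and (1), the resulting $K$-run from $x$ to $y$ stays within $aN_k+2D_{k-1}\le D_k$ of $[x,y]$. ∎

**Proof of Theorem 1.** The definitions give $6dD_k\le M_k^{\,d-k+2}$, and so $M_{k+1}=6dD_kM_k\le M_k^{\,d-k+3}$ for $k<d$. Hence $M_d\le(7da)^{(d+3)!/6}$, and
$$3D_d+1\le 6dD_d\le M_d^2\le D .$$
If $x=y$, take the run of length $0$. Otherwise take the $D_d$-straight run given by Proposition 3, and cut out loops until no point repeats. By (F2) with $n=\|y-x\|$ and $R=D_d$, at most $D^d\|y-x\|$ points remain. ∎

## 5. Leroux's theorems

### (A) EXPSPACE-completeness

*Upper bound.* By Theorem 1, if $x\sim y$ then there are runs in both directions whose entries never exceed $\max(\|x\|,\|y\|)+D$. This number has at most exponentially many bits. A nondeterministic algorithm can therefore guess both runs in exponential space, storing only the current point. Savitch's theorem [12] gives NEXPSPACE = EXPSPACE.

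*Lower bound.* As in [6], we reduce from *coverability*: given $A$ and $x,y\in\mathbb N^d$, is there a run from $x$ to some $z\ge y$? This problem goes back to Karp and Miller [3] and is EXPSPACE-hard by Lipton [9]. Let $e_1,\dots,e_d$ be the unit vectors, and form the VAS of dimension $d+1$ with actions
$$(b,0)\ \ (b\in A),\qquad (-e_i,0)\ \ (1\le i\le d),\qquad (-y,1),\qquad (x,-1).$$
We show that $(x,0)\sim(0,1)$ if and only if $y$ can be covered from $x$.

If $y$ can be covered, then cover it, decrement to $(y,0)$, and apply $(-y,1)$ to reach $(0,1)$. The action $(x,-1)$ leads back to $(x,0)$.

Conversely, a run from $(x,0)$ to $(0,1)$ must use $(-y,1)$. Before its first use the last counter is $0$, so only actions of the first two kinds occur. They lead to some $(z,0)$ with $z\ge y$. Omitting the added decrements gives a run of $A$ that covers $y$. ∎

### (B) The length bound

It remains only to compare constants. For all $d\ge1$,
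$$(d+2)\,(d+3)!\le 72\,d^{d+1}. \tag{2}$$
For $d=1$ and $d=2$ this reads $72\le72$ and $480\le576$. When we pass from $d\ge2$ to $d+1$, the left side is multiplied by $(d+3)(d+4)/(d+2)\le d+6$. The right side is multiplied by $(d+1)(1+1/d)^{d+1}>e(d+1)>d+6$. This proves (2).

We may assume $x\ne y$. Then $X\ge4a+2\ge6$ and $X\ge\|y-x\|$. Since $2d\le 6^{d/2}$, we have $7da\le 2dX\le X^{(d+2)/2}$. By (2), the run of Theorem 1 has length at most
$$D^d\|y-x\|\le X^{d(d+2)(d+3)!/6+1}\le X^{12d^{d+2}+1}\le 17d^2X^{15d^{d+2}}. \qquad ∎$$

### (C) Reversibility domains

Suppose that $c\sim c+b$ and that $c(i)>D+a$ for some $i$. Theorem 1 gives $D$-straight runs from $c$ to $c+b$ and back, and coordinate $i$ is at least $1$ on both. Translating them by $-e_i$ shows that $c-e_i\sim c-e_i+b$, so $c$ is not minimal.

Every minimal $c$ therefore satisfies
$$\|c\|\le D+a\le(14da)^{(d+3)!/3}\le (14da)^{8d^{d+1}},$$
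where the last step uses (2). This is below the bound in (C). ∎

### Remark: the Steinitz lemma affects only the constants

For (A), the following weak form of (S) is enough. *Integer vectors of norm at most $m$ and with sum $z$ can be ordered so that every partial sum is within $m(2m+1)^d$ of $[0,z]$.*

To prove it, suppose that the vector $v$ occurs $n_v$ times. Give its copies the times $1/n_v,2/n_v,\dots,1$, and sort all the vectors by time. A prefix ending at time $t$ contains between $tn_v-1$ and $tn_v$ copies of each $v$. There are at most $(2m+1)^d$ distinct vectors, so the sum of the prefix is within $m(2m+1)^d$ of $tz$.

With $R=aN(2aN+1)^d$, the proof of Lemma 2 now gives the radius $R+aN+2aN^2(3R+1)^d=(2aN)^{O(d^2)}$. Define $D_k$ to be this radius at $N=N_k$, keeping the recursion for $N_k$. Then (1) and the proof of Proposition 3 hold unchanged, and $D_d$ is still doubly exponential. So membership in EXPSPACE needs no outside result other than Savitch's theorem.

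## References

1. F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16(1), Article 5, 2020.
2. V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. *Funct. Anal. Appl.* 14:125–126, 1980.
3. R. M. Karp and R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3:147–195, 1969.
4. S. R. Kosaraju. Decidability of reachability in vector addition systems. *STOC 1982*, 267–281.
5. M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks and K. Węgrzycki. Coverability in VASS revisited: improving Rackoff's bounds to obtain conditional optimality. *J. ACM* 72(5), Article 33, 2025.
6. J. Leroux. Vector addition system reversible reachability problem. *Logical Methods in Computer Science* 9(1:05):1–16, 2013. arXiv:1301.4874. Preliminary version in CONCUR 2011.
7. J. Leroux. Distance between mutually reachable Petri net configurations. *FSTTCS 2019*, LIPIcs 150, 47:1–47:14.
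8. J. Leroux. Compiling Petri net mutual reachability in Presburger. arXiv:2210.09931, 2022.
9. R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
10. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. *RTA 1991*, LNCS 488, 162–173.
11. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6:223–231, 1978.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4:177–192, 1970.
13. E. Steinitz. Bedingt konvergente Reihen und konvexe Systeme. *J. Reine Angew. Math.* 143:128–176, 1913.
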